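\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathbb W}
\newcommand{\LL}{\mathbb L}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\one}[1]{\mathbf 1_{\{#1\}}}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\bP}{\overline{\mathbb P}}
\newcommand{\bE}{\overline{\mathbb E}}
\newcommand{\Q}{\mathsf Q}
\newcommand{\bX}{\mathbf X}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Adaptive threshold estimation]{Adaptive estimation in threshold autoregressive models with ergodic innovations}
\author{Claude}
\date{Autonomous unpublished manuscript}

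\begin{abstract}
The limit theory of threshold estimators in autoregressive models is known when the noise is independent or has a special parametric structure. We develop it for any stationary ergodic noise satisfying one relative entropy bound, with no Gaussian, Markov or mixing assumptions. The limit log-likelihood is a compound Poisson process and the Bayes estimator is asymptotically efficient. We then construct an estimator which knows nothing about the noise distribution, the regression functions, the order or the delay, and is asymptotically equivalent to the Bayes estimator which knows all of them. It comes with confidence intervals of asymptotically exact coverage.
\end{abstract}
\maketitle

\section{Introduction: the setting and the main results}

A threshold autoregressive (TAR) time series of order $p$ with delay $1\le d\le p$ is the solution of
\begin{equation}\label{tar}
X_j=h_+(\bX_{j-1})\one{X_{j-d}\ge\theta}+h_-(\bX_{j-1})\one{X_{j-d}<\theta}+\eps_j,\qquad j\ge1,
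\end{equation}
where $\bX_{j-1}=(X_{j-1},\dots,X_{j-p})$, the functions $h_\pm:\Real^p\to\Real$ are Lipschitz and $(\eps_j)$ is the driving noise. The problem is to estimate the threshold $\theta$ from $X^n=(X_1,\dots,X_n)$; see \cite{Tong11} for its history. The likelihood is discontinuous in $\theta$, the estimation error is of order $1/n$, and its limit law is a functional of a compound Poisson process.

The available theory relies on two conditions:

\medskip
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item the noise is an i.i.d.\ sequence or a parametric filter of such sequences;
\item the observed process forgets its past at a geometric rate.
\end{enumerate}
\medskip

For i.i.d.\ noise the limit laws were found in \cite{Ch93} for least squares, in \cite{Q98} for maximum likelihood and in \cite{ChK12,CK12} for Bayes estimators; see also \cite{CKl12}. Least squares in threshold models with a moving average part is studied in \cite{LLL11,LLL13}. The recent papers \cite{BHR26,CS26} treat a null recurrent diffusion and a nearly integrated threshold variable.

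Efficient estimation under correlated noise was taken up by Chigansky and Kutoyants \cite{CK13}. Their noise is the sum of a Gaussian AR(1) sequence and a Gaussian white noise with known parameters, and their analysis rests on the explicit Kalman filter. They conjectured that the compound Poisson limit persists for non-Gaussian noise, suggested an extension to fractional noise, and noted the absence of a systematic theory for irregular models with partial observations. A further question is whether the efficiency bound can be reached when the noise distribution is unknown. For independent observations this was studied by Ritov \cite{R90} for a change point in time and by Yu \cite{Yu12,Yu15} for threshold regression. To our knowledge it is open for dependent data.

In this paper we find the limit experiment without either of the conditions (i) and (ii), which proves the conjecture for a large class of noises. We then show that ignorance of the noise distribution and of the regression functions costs nothing asymptotically.

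\medskip

Let $(\eps_j)_{j\in\Z}$ be stationary and ergodic. The threshold ranges over a bounded open interval $\Theta$, and $\theta_0$ is its true value. The initial state $\bX_0$ is fixed and has no entry equal to $\theta_0$. We write $\P_\theta$ for the corresponding probabilities.

Let $\Q_\omega$ be the conditional law of $(\eps_1,\eps_2,\dots)$ given the past $\omega=(\eps_j)_{j\le0}$, and let $\Q^t_\omega$ be that of $(\eps_1+t,\eps_2,\eps_3,\dots)$. With $D$ denoting the relative entropy, our only further assumption on the noise is that for some constant $K$ and almost all $\omega$
\begin{equation}\label{N}\tag{N}
D\big(\Q_\omega^t\,\|\,\Q_\omega\big)\le Kt^2,\qquad t\in\Real .
\end{equation}
It holds, for instance, for an \emph{arbitrary} stationary ergodic signal plus an independent Gaussian, Laplace or Student white noise. It also holds for non-Gaussian ARMA and FARIMA sequences and for GARCH (see Subsection \ref{sec-ex}). Of the dynamics we require only stability:
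\begin{equation}\label{S}\tag{S}
\text{the sequence $(X_j)$ is bounded in $\P_{\theta_0}$-probability.}
\end{equation}

By a stationary solution we mean a stationary sequence $(X_j)_{j\in\Z}$ which satisfies \eqref{tar} with $\theta=\theta_0$ for all $j\in\Z$, and for which the conditional law of $(\eps_j)_{j\ge1}$ given $(X_j)_{j\le0}$ is $\Q_\omega$. The \emph{window} around the site $j$ is
$$
W_j=(X_{j+i})_{i\ne0}\in\W:=\Real^{\Z\setminus\{0\}} .
$$
Whenever a window enters a statistic, the entries with indices outside $\{1,\dots,n\}$ are replaced by zeros. Put $I_+(r)=[\theta_0,\theta_0+r)$ and $I_-(r)=[\theta_0-r,\theta_0)$. The following proposition is proved in Appendix \ref{app}.

\begin{prop}\label{prop}
Under \eqref{N} and \eqref{S} there is a stationary solution, and its law $\tP$ is unique and ergodic. The laws of $(X_j)_{j\ge1}$ under $\P_{\theta_0}$ and $\tP$ are equivalent. The limits
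\begin{equation}\label{mu}
\mu_\pm=\lim_{r\downarrow0}\frac1r\,\tP\big(X_0\in I_\pm(r),\ W_0\in\cdot\,\big)
\end{equation}
exist in total variation. They are equivalent measures with a common total mass $\varpi$, the stationary density of $X_0$ at $\theta_0$.
\end{prop}

Finally, the discontinuity must be visible:
\begin{equation}\label{D}\tag{D}
\varpi>0,\quad\text{and}\quad h_+\ne h_-\ \text{ a.e.\ on the hyperplane }\{x\in\Real^p:x_d=\theta_0\}.
\end{equation}
For $p=1$ the second condition reads $h_+(\theta_0)\ne h_-(\theta_0)$. Assumption \eqref{D} implies $\mu_+\ne\mu_-$ (Lemma \ref{lem-mu}).

Let $\lambda=\ln(d\mu_+/d\mu_-)$. Let $N=\{(y_i,w_i)\}$ be the Poisson process on $\Real\times\W$ with intensity $dy\otimes\mu_+$ for $y\ge0$ and $dy\otimes\mu_-$ for $y<0$. Define the two-sided compound Poisson process
\begin{equation}\label{Z}
\ln Z(u)=\begin{cases}-\sum_{0\le y_i<u}\lambda(w_i),&u\ge0,\\[4pt]
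\phantom{-}\sum_{u\le y_i<0}\lambda(w_i),&u<0,\end{cases}
\qquad\text{and}\qquad
\tilde u=\frac{\int_\Real uZ(u)du}{\int_\Real Z(u)du}.
\end{equation}

The likelihood $L_n(\theta)$ is the joint density of $(\eps_1,\dots,\eps_n)$, evaluated at the residuals of \eqref{tar}. Given a bounded continuous positive prior density $\pi$ on $\Theta$, set
$$
\widetilde\theta_n=\frac{\int_\Theta\theta L_n(\theta)\pi(\theta)d\theta}{\int_\Theta L_n(\theta)\pi(\theta)d\theta},\qquad
Z_n(u)=\frac{L_n(\theta_0+u/n)}{L_n(\theta_0)}\one{\theta_0+u/n\in\Theta},
$$
and let $\LL=L^1\big(\Real,(1+|u|)du\big)$.

\begin{thm}\label{thm1}
Assume \eqref{N}, \eqref{S} and \eqref{D}. Under $\P_{\theta_0}$ the processes $Z_n$ converge weakly to $Z$ in $\LL$, jointly with their finite dimensional distributions. For any bounded sequence $(u_n)$,
\begin{equation}\label{reg}
n(\widetilde\theta_n-\theta_0)-u_n\Longrightarrow\tilde u\qquad\text{under }\P_{\theta_0+u_n/n}.
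\end{equation}
Every sequence of estimators $(T_n)$ satisfies
\begin{equation}\label{lam}
\lim_{M\to\infty}\lim_{R\to\infty}\varliminf_{n\to\infty}\sup_{|u|\le R}\E_{\theta_0+u/n}\Big[\big(n(T_n-\theta_0)-u\big)^2\wedge M\Big]\ge\E\tilde u^2,
\end{equation}
and the Bayes estimator attains this bound.
\end{thm}

Computing $\widetilde\theta_n$ requires the whole model. We now define an estimator which uses only the data and the interval $\Theta$. Let $g_1,g_2,\dots$ list all polynomials with rational coefficients in finitely many of the variables $\arctan w_i$, $i\ne0$. Inserting zeros into the list, we may assume that $|g_l|\le l$ and that $g_l$ depends only on the $w_i$ with $|i|\le l$. Put $b=n^{-9/10}$ and break ties below by any fixed rule.

\medskip\noindent\emph{Step 1.} Let $\hat t$ be a point of $b\Z\cap\Theta$ which maximizes
\begin{equation}\label{scan}
\max_{l\le\ln n}\ \frac1l\,\Big|\sum_{j=1}^ng_l(W_j)\big(\one{t\le X_j<t+b}-\one{t-b\le X_j<t}\big)\Big| .
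\end{equation}

\noindent\emph{Step 2.} Among the $g_l$ with $l\le\ln n$, let $\hat g$ minimize the logistic loss
\begin{equation}\label{erm}
\sum_{j:\ \hat t+2b\le X_j<\hat t+3b}\ln\big(1+e^{-g(W_j)}\big)+\sum_{j:\ \hat t-3b\le X_j<\hat t-2b}\ln\big(1+e^{g(W_j)}\big).
\end{equation}

\noindent\emph{Step 3.} For $\theta\in[\hat t-2b,\hat t+2b)$ put
$$
\widehat L_n(\theta)=\exp\Big(\sum_{j:\ \theta\le X_j<\hat t+2b}\hat g(W_j)\Big),
$$
let $\widehat L_n=0$ elsewhere, and define $\widehat\theta_n=\int\theta\widehat L_n(\theta)d\theta\big/\int\widehat L_n(\theta)d\theta$.

\medskip

In words, we learn to tell from its window on which side of the threshold an observation lies, and we use the learned odds as likelihood ratios.

\begin{thm}\label{thm2}
Assume \eqref{N}, \eqref{S} and \eqref{D}, and let $\widehat Z_n(u)=\widehat L_n(\theta_0+u/n)/\widehat L_n(\theta_0)$. Then
$$
\|\widehat Z_n-Z_n\|_\LL\to0\quad\text{and}\quad n(\widehat\theta_n-\widetilde\theta_n)\to0\qquad\text{in $\P_{\theta_0}$-probability.}
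$$
The estimator $\widehat\theta_n$ satisfies \eqref{reg} and attains the bound \eqref{lam}. For $\alpha\in(0,1)$, the interval between the $\alpha/2$ and $1-\alpha/2$ quantiles of the density $\widehat L_n/\int\widehat L_n$ covers $\theta_0$ with probability tending to $1-\alpha$.
\end{thm}

\subsection{Special cases and limitations}\label{sec-ex}
Call a positive density $\gamma$ \emph{regular} if $D(\gamma(\cdot-t)\|\gamma)\le Kt^2$ for all $t$. The Gaussian, Laplace, logistic and Student densities, including the Cauchy density, are regular.

\medskip\noindent{\bf 1.} \emph{Hidden signals.} Let $\eps_j=\xi_j+\eta_j$, where the $\eta_j$ are i.i.d.\ with a regular density and $(\xi_j)$ is any stationary ergodic sequence independent of them. Conditionally on $(\xi_j)$, the shift in \eqref{N} has relative entropy at most $Kt^2$, and \eqref{N} follows by convexity. The signal may be non-Markov, have long memory or be periodic. Nothing is assumed about the filter. This is the non-Gaussian setting proposed in \cite{CK13}.

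\medskip\noindent{\bf 2.} \emph{Linear noise.} Let $\sum_{k\ge0}a_k\eps_{j-k}=\eta_j$ with $a_0=1$ and $\sum a_k^2<\infty$, where $\eta_j$ is independent of $(\eps_i)_{i<j}$ and has a regular density $\gamma$. This covers causal invertible ARMA and FARIMA sequences. Adding $t$ to $\eps_1$ adds $a_kt$ to $\eta_{1+k}$, so \eqref{N} holds with the constant $K\sum a_k^2$. A change of regime is a shift of the same kind. Passing to the limit in \eqref{mu}, we find that the jumps of $\ln Z$ on the positive and negative half-lines are distributed as
$$
\sum_{k\ge0}\ln\frac{\gamma(\eta_k\pm a_k\Delta)}{\gamma(\eta_k)} .
$$
Here $\Delta$ is independent of $(\eta_k)$ and has the law of $(h_+-h_-)(\bX_{d-1})$ given $X_0=\theta_0$. For $p=1$ it is the constant $h_+(\theta_0)-h_-(\theta_0)$.

\medskip\noindent{\bf 3.} \emph{Gaussian noise.} Let the noise be Gaussian with spectral density $\phi$ and variance $\frac1{2\pi}\int_{-\pi}^\pi\phi$. By Kolmogorov's formula, the error of interpolating $\eps_1$ from all other values has variance $\sigma^2$, where $\sigma^{-2}=\frac1{2\pi}\int_{-\pi}^\pi1/\phi$. The relative entropy in \eqref{N} equals $t^2/(2\sigma^2)$. Thus \eqref{N} holds exactly when $1/\phi$ is integrable, which includes fractional Gaussian noise with any Hurst index. Given $\Delta$, the jumps are $N(-\beta^2/2,\beta^2)$ with $\beta^2=\Delta^2/\sigma^2$. For $\phi(y)=1+|1-ae^{iy}|^{-2}$ this is the constant found in \cite{CK13}.

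\medskip\noindent{\bf 4.} \emph{GARCH noise.} Let $\eps_j=\sigma_j\eta_j$ be a stationary ergodic causal sequence with standard normal $\eta_j$ and $\sigma_j^2=c_0+\sum_{k\ge1}c_k\eps_{j-k}^2$, where $c_0>0$, $c_k\ge0$ and $\sum c_k<\infty$. Adding $t$ to $\eps_1$ changes $\sigma_{1+k}$ by at most $\sqrt{c_k}|t|$. For $\sigma^2,\sigma'^2\ge c_0$ we have $D(N(0,\sigma^2)\|N(0,\sigma'^2))\le3(\sigma-\sigma')^2/(2c_0)$. The chain rule now gives \eqref{N}.

\medskip\noindent{\bf 5.} In all these examples the conditional density of $\eps_1$ given the past is positive and continuous, so $\varpi>0$. Condition \eqref{S} holds if $\E\ln^+|\eps_0|<\infty$ and $|h_\pm(x)|\le\rho\max_i|x_i|+C$ with $\rho<1$, since then $|X_j|\le C'(1+\sum_k\rho^{k/p}|\eps_{j-k}|)$.

\medskip\noindent{\bf 6.} Some regularity of the noise is unavoidable in Theorem \ref{thm2}: the residuals at a wrong threshold are also stationary and ergodic, so ergodicity alone does not identify $\theta$. We do not claim convergence of moments or uniformity over noise distributions, because the ergodic theorem has no rate. This is why the loss in \eqref{lam} is truncated. The constants in Steps 1--3 are chosen for the proof and are not tuned for finite samples. Null recurrent models are not covered.

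\medskip

The proofs rest on one observation. If the regimes are frozen, a small move of one $X_j$ is a small shift of $p+1$ noise values. By \eqref{N}, the exact positions of the observations near the threshold can therefore be randomized at a negligible cost. This takes the place of mixing: it makes the likelihood factorize, and it transfers the accuracy of $\hat g$ to the few observations which determine the limit. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec-1} and \ref{sec-2}, and the ergodic properties in Appendix \ref{app}.

\section{The proof of Theorem \ref{thm1}}\label{sec-1}

\subsection{The notations}
We write $\P=\P_{\theta_0}$ and $v_j=n(X_j-\theta_0)$. Positive constants $C,c$ do not depend on $n$, $j$ or $\theta$ and may change from line to line. The total variation norm is $\|\cdot\|$, the Hellinger distance is $H$ (so that $H^2\le D$), and $\nu F=\int Fd\nu$. A function on $\W$ is $m$-\emph{local} if it depends only on the $w_i$ with $|i|\le m$. Set
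$$
\psi(x)=\frac1{1+e^{-x}},\qquad\mu=\mu_++\mu_-,\qquad\varphi=\frac{d\mu_+}{d\mu}=\psi(\lambda).
$$
By the Stone--Weierstrass theorem, the list $(g_l)$ is dense in $L^1(\nu)$ for every finite measure $\nu$ on $\W$. We fix a sequence $(\lambda_k)$ from this list which converges to $\lambda$ in $\mu$-measure. The relation $U_{n,k}\approx0$ means that $\lim_k\varlimsup_n\P(|U_{n,k}|>\eta)=0$ for every $\eta>0$.

The filtration is $\F_j=\sigma(\eps_i,\,i\le j)$ under $\P_\theta$, where we put $X_i=0$ for $i\le-p$, and $\F_j=\sigma(X_i,\,i\le j)$ under $\tP$. By Proposition \ref{prop}, statements in probability about $(X_j)_{j\ge1}$ may be proved under $\tP$. Also, $d\P/d\tP$ can be approximated in $L^1(\tP)$ by bounded functions of finitely many $X_j$, $j\ge1$.

Each site $j$ carries a \emph{label} $s_j\in\{+,-\}$, which selects the regime $d$ steps later:
\begin{equation}\label{lab}
X_{j+d}=h_{s_j}(\bX_{j+d-1})+\eps_{j+d}.
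\end{equation}
The model \eqref{tar} uses the \emph{threshold rule}: $s_j=+$ if and only if $X_j\ge\theta$.

\subsection{Preliminaries}
A \emph{predictable shift} is a map $T$ of $\Real^{\mathbb N}$ which adds $\tau(e_1,\dots,e_{i-1})$ to one coordinate $e_i$ and fixes the others. Conditioning on the first $i-1$ coordinates and applying \eqref{N} with $t=\pm\tau$, we obtain for almost all $\omega$ and all such $T$
\begin{equation}\label{shift}
T\Q_\omega\sim\Q_\omega,\qquad H^2(T\Q_\omega,\Q_\omega)\le D(T\Q_\omega\|\Q_\omega)\le K\sup\tau^2 .
\end{equation}

\begin{lem}\label{lem-slice}
Let $X$ follow \eqref{lab}, with the sites after $j$ labelled by a threshold rule. Suppose that $X_i,\eps_i,s_i$, $i<j$, are $\F_{j-1}$-measurable, and that given $\F_{j-1}$ the sequence $(\eps_i)_{i\ge j}$ has the law $\Q_\omega$ with $\omega=(\eps_i)_{i<j}$. Let $W_j^s$ be the window obtained when the site $j$ is given the label $s$. Then the conditional law of $(X_j,W_j^s)$ given $\F_{j-1}$ has the form $dx\,\kappa_{j,s}(x)(dw)$, where
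\begin{equation}\label{slice}
\|\kappa_{j,s}(x)\|\le C,\qquad\|\kappa_{j,s}(x)-\kappa_{j,s}(x')\|\le C|x-x'|^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Denote this conditional law by $\Gamma$, and let $\Gamma^t$ be its translate by $t$ in the first variable. Add $t$ to $X_j$ and keep the rest of the path. No label changes, since that of $j$ is prescribed. The new path solves the same recursion with a new noise: $\eps_j$ is increased by $t$, and each $\eps_i$, $j<i\le j+p$, is corrected by an increment of $h_\pm$. This correction is at most $C|t|$ and depends only on the earlier noise values.

The change of noise is thus a composition $T_j\circ\dots\circ T_{j+p}$ of predictable shifts of size at most $C|t|$. Measurable maps do not increase $H$, so the triangle inequality and \eqref{shift} give $H(\Gamma^t,\Gamma)\le C|t|$.

Let $\nu$ be the second marginal of $\Gamma$. The averages $\delta^{-1}\int_0^\delta\Gamma^tdt$ are absolutely continuous with respect to $dx\otimes\nu$ and converge to $\Gamma$ in total variation. Hence $\Gamma$ has a density $f(x,w)^2$, $f\ge0$, with respect to $dx\otimes\nu$. Regard $f$ as an element of $L^2(\Real;L^2(\nu))$. It has norm one and $\|f(\cdot+t)-f\|_2\le C|t|$, so its weak derivative has norm at most $C$. Consequently $f$ has a version with $\|f(x)\|_{L^2(\nu)}\le C$ and $\|f(x)-f(x')\|_{L^2(\nu)}\le C|x-x'|^{1/2}$. Take $\kappa_{j,s}(x)=f(x)^2\nu$. It is $\F_{j-1}$-measurable, being the limit of $\delta^{-1}\Gamma([x,x+\delta)\times\cdot)$.
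\end{proof}

In particular the conditional density of $X_j$ is bounded by $C$, and $\mu_s=\tE\kappa_{0,s}(\theta_0)$.

\begin{lem}\label{lem-conc}
Let $|F|\le1$ be $m$-local with $1\le m\le n$. Let $I\subset[x-r,x+r]$ be an interval all of whose points have the label $s$, and let $0<\eta\le1$. Under any $\P_\theta$ and under $\tP$, the inequality
$$
\Big|\sum_{j=1}^nF(W_j)\one{X_j\in I}-|I|\sum_{j=1}^n\kappa_{j,s}(x)F\Big|\le(\eta+C\sqrt r)\,nr+4m
$$
fails with probability at most $4m\exp(-c\eta^2nr/m)$.
\end{lem}

\begin{proof}
Replacing the unobserved entries by zeros alters at most $2m$ terms, so we may use the true windows. By \eqref{slice}, the conditional mean of the $j$-th term given $\F_{j-1}$ is $|I|\kappa_{j,s}(x)F+O(r^{3/2})$. The centered terms are bounded by $2$, are $\F_{j+m}$-measurable and have conditional variances at most $Cr$. Along each residue class modulo $m+1$ they are martingale differences. Apply Freedman's inequality \cite{F75} to each class at the level $\eta nr/(m+1)$.
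\end{proof}

For an interval $J$ define the set $S=\{1\le j\le n:X_j\in J\}$ and the \emph{masked sample} $X^\circ=(S,(X_j)_{j\notin S})$. Let $W_j^\circ$ be the window in which the entries that are unobserved or lie in $J$ are replaced by zeros. It is a function of $X^\circ$. Since the conditional densities are bounded, $\E|S|\le Cn|J|$, and under both $\P$ and $\tP$
\begin{equation}\label{iso}
\text{$W_j$ and $W_j^\circ$ agree for $|i|\le m$ and all $j\in S$}
\end{equation}
except on an event of probability at most $Cm(n|J|^2+|J|)$.

For $\theta\in J$ let $J_+=J\cap[\theta,\infty)$ and $J_-=J\setminus J_+$. We define a \emph{randomized model} as follows. Each site with $X_j\in J$ gets its label from an independent coin, which shows $s$ with probability $|J_s|/|J|$. The other sites follow the threshold rule. When the path is complete, each $X_j$, $j\in S$, is reported as an independent uniform point of $J_{s_j}$. Let $\bP_\theta$ be the law of the reported sample.

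\begin{lem}\label{lem-mask}
The law of $X^n$ under $\P_\theta$ differs from $\bP_\theta$ by at most $Cn|J|^{3/2}$ in total variation.
\end{lem}

\begin{proof}
For $k=0,\dots,n$ consider the hybrid model in which only the sites $j\le k$ are randomized. The hybrids $0$ and $n$ are the two models in question. Compare the hybrids $k-1$ and $k$ conditionally on $\F_{k-1}$, enlarged by the earlier coins and reports. They coincide on $\{X_k\notin J\}$. On $\{X_k\in J\}$ the joint laws of the $k$-th report and the rest of the path are, respectively,
$$
\sum_s\one{x\in J_s}dx\,\kappa_{k,s}(x)\qquad\text{and}\qquad\sum_s\one{x\in J_s}dx\,\frac1{|J|}\int_J\kappa_{k,s}(y)dy .
$$
By \eqref{slice} these differ by at most $C|J|^{3/2}$. Sum over $k$.
\end{proof}

Suppose that $J$ contains no entry of $\bX_0$. When the coins are fair, let $\nu(dx^\circ)q(\sigma|x^\circ)$ be the joint law of $X^\circ$ and the labels $\sigma\in\{+,-\}^S$. Biasing the coins multiplies this law by $\prod_{j\in S}2|J_{\sigma_j}|/|J|$. Therefore
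\begin{equation}\label{barP}
\bP_\theta(dx)=\nu(dx^\circ)\,q\big(\sigma^\theta(x)\,|\,x^\circ\big)\prod_{j\in S}\frac{2\,dx_j}{|J|},
\end{equation}
where $\sigma^\theta(x)$ is the vector of labels which the threshold rule assigns to $(x_j)_{j\in S}$.

\subsection{Convergence of finite dimensional distributions}
For a function $g$ on $\W$, let $Z^g$ be given by \eqref{Z} with $g$ in place of $\lambda$. Let $Z_n^g$ be the same expression with the points $(v_j,W_j)$, $j\le n$, in place of $(y_i,w_i)$. The next lemma is a variant of the compensator criterion for Poisson convergence \cite{DR78}.

\begin{lem}\label{lem-poi}
Let $g$ be bounded and $m$-local. Under $\P$ the point processes $\{(v_j,g(W_j))\}_{j\le n}$ converge weakly to $\{(y_i,g(w_i))\}$.
\end{lem}

\begin{proof}
Let $G\ge0$ be continuous with compact support in $[-R,R]\times\Real$. Put $Y_j=1-\exp(-G(v_j,g(W_j)))$ and $A_j=\tE(Y_j|\F_{j-1})$. The zeros at the ends of the sample matter with probability $O(1/n)$, so we use the true windows. By \eqref{slice} and the ergodic theorem, $A_j\le C/n$ and
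$$
\sum_{j=1}^nA_j\to\Lambda:=\int_\Real\mu_{\sgn y}\big(1-e^{-G(y,g)}\big)dy\qquad\text{in $\tP$-probability.}
$$
Let $V$ be a bounded function of $X_1,\dots,X_l$, and let $M_j=\prod_{l<i\le j}(1-Y_i)(1+A_i)\le C$. Then
$$
\tE V(M_n-1)=\sum_{j=l+1}^n\tE VM_{j-1}(A_j-Y_j-A_jY_j).
$$
Deleting the factors $1-Y_i$, $j-m\le i<j$, makes $M_{j-1}$ measurable with respect to $\F_{j-1}$ and changes it by at most $C\sum_{j-m\le i<j}\one{|v_i|\le R}$. Since $\tP(|v_i|\le R,|v_j|\le R)\le Cn^{-2}$ for $i<j$, each term of the sum is $O(n^{-2})$. Hence $\tE V\prod_{j\le n}(1-Y_j)\to e^{-\Lambda}\tE V$. Approximating $d\P/d\tP$ by such $V$, we obtain convergence of the Laplace functionals under $\P$.
\end{proof}

The main step is the factorization of the exact likelihood ratio.

\begin{lem}\label{lem-fac}
For every $R>0$ and $u\in\Real$,
$$
\int_{-R}^R\big|Z_n(y)-Z_n^{\lambda_k}(y)\big|dy\approx0\qquad\text{and}\qquad Z_n(u)-Z_n^{\lambda_k}(u)\approx0 .
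$$
\end{lem}

\begin{proof}
Assume $|u|<R$ and take $J=[\theta_0-R/n,\theta_0+R/n)$. Write $\bP=\bP_{\theta_0}$; its coins are fair.

\emph{Passing to the randomized model.} Let $f_u$ and $\bar f_u$ be the densities of the sample under $\P_{\theta_0+u/n}$ and $\bP_{\theta_0+u/n}$. By \eqref{barP},
$$
\bar Z_n(u):=\frac{\bar f_u}{\bar f_0}=\frac{q(\sigma^{\theta_0+u/n}|X^\circ)}{q(\sigma^{\theta_0}|X^\circ)},\qquad\text{and}\qquad
Z_n(u)-\bar Z_n(u)=\frac{f_u-\bar f_u}{f_0}+\frac{\bar f_u}{f_0}\Big(1-\frac{f_0}{\bar f_0}\Big).
$$
By Lemma \ref{lem-mask}, $\E|f_u-\bar f_u|/f_0\to0$ uniformly in $|u|<R$, and $f_0/\bar f_0\to1$ in probability. Also $\E\bar f_u/f_0\le1$. Thus $Z_n-\bar Z_n\to0$ in probability, both at $u$ and in $L^1(-R,R)$.

\emph{The labels are nearly independent.} Let $q_k(\cdot|X^\circ)$ be the product measure on $\{+,-\}^S$ under which the label of $j$ is $+$ with probability $\psi_j=\psi(\lambda_k(W_j^\circ))$. We claim that for every $M$
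\begin{equation}\label{prod}
\lim_k\varlimsup_n\bE\,\|q-q_k\|\one{|S|\le M}=0 .
\end{equation}
Let $\mathcal R_j$ be the Markov operator which redraws the $j$-th label with probability $\psi_j$ of $+$. Applying all the $\mathcal R_j$ turns $q$ into $q_k$, and each of them contracts the total variation norm. Hence
$$
\|q-q_k\|\le\sum_{j\in S}\|q-\mathcal R_jq\|=2\sum_{j\in S}\sum_\sigma q(\sigma|X^\circ)F_j\,\big(\one{\sigma_j=+}-\psi_j\big),
$$
where $F_j=\pm1$ is a suitable function of $X^\circ$ and $(\sigma_i)_{i\ne j}$. The expectation in \eqref{prod} is therefore at most $2\bE\,\Xi$, where
$$
\Xi=\one{|S|\le M}\sum_{j\in S}F_j\,\big(\one{X_j\ge\theta_0}-\psi_j\big),\qquad|\Xi|\le M .
$$
Given $\eta>0$, choose a bounded function $V$ of $X_1,\dots,X_l$ with $\tE|V-d\P/d\tP|\le\eta$. By Lemma \ref{lem-mask}, $\bE\,\Xi\le\tE V\Xi+M\eta+o(1)$. At the cost of $o(1)$ we discard the sites $j\le l$ and, using \eqref{iso}, replace $\psi_j$ by $\psi(\lambda_k(W_j))$.

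For $j>l$, on the event $\{X_j\in J\}$, the factor $VF_j\one{|S|\le M}$ is a function of $W_j$ alone. By \eqref{slice} and stationarity, the $j$-th term of $\tE V\Xi$ is thus at most
$$
\sup|V|\cdot\frac Rn\,\big\|(1-\psi(\lambda_k))\mu_+-\psi(\lambda_k)\mu_-\big\|+O(n^{-3/2}).
$$
The norm here equals $\mu|\varphi-\psi(\lambda_k)|$, which vanishes as $k\to\infty$. Summing over $j$ and letting $n\to\infty$, $k\to\infty$ and $\eta\to0$ in this order proves \eqref{prod}.

\emph{Conclusion.} The variables $|S|$ are tight, and $\bP\big(q(\sigma^{\theta_0}|X^\circ)<\eta,\,|S|\le M\big)\le2^M\eta$. So the denominator of $\bar Z_n$ is bounded away from zero in probability. By \eqref{prod}, replacing $q$ by $q_k$ changes $\bar Z_n$ by a quantity $\approx0$, uniformly on $(-R,R)$. On the event \eqref{iso} the resulting ratio is exactly $Z_n^{\lambda_k}$.
\end{proof}

\subsection{Tightness}

\begin{lem}\label{lem-lln}
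For every bounded local $F$, every $s\in\{+,-\}$ and every $\eta>0$ there is $r_0>0$ such that
$$
\lim_{R\to\infty}\varlimsup_n\P\bigg(\sup_{R/n\le r\le r_0}\Big|\frac1{nr}\sum_{j=1}^nF(W_j)\one{X_j\in I_s(r)}-\mu_sF\Big|>\eta\bigg)=0 .
$$
\end{lem}

\begin{proof}
We may assume $0\le F\le1$ and work under $\tP$. By the ergodic theorem, $n^{-1}\sum_j\kappa_{j,s}(\theta_0)F\to\mu_sF$. Let $r_0$ be small and $R$ large. For $r=i/n$ with an integer $i\in[R-1,r_0n+1]$, Lemma \ref{lem-conc} shows that the normalized sum deviates from this average by more than $\eta/3$ with probability at most $Ce^{-ci}$. These probabilities add up to $O(e^{-cR})$. The intermediate values of $r$ are covered by monotonicity of the sum.
\end{proof}

The tails of $Z_n$ are controlled by the classical device of tests with exponentially small errors. The point is that Lemma \ref{lem-conc} requires no ergodicity under the alternatives.

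\begin{lem}\label{lem-tail}
For every $\eta>0$,\ \ $\lim_{R\to\infty}\varlimsup_n\P\big(\int_{|u|>R}(1+|u|)Z_n(u)du>\eta\big)=0$.
\end{lem}

\begin{proof}
Since $\mu_+\ne\mu_-$, there is a local $F$ with $|F|\le1$ and $\mu_+F-\mu_-F=2a>0$. Put
$$
T(r)=\sum_{j=1}^nF(W_j)\big(\one{X_j\in I_+(r)}-\one{X_j\in I_-(r)}\big),
$$
and let $G_{n,R}$ be the event that $T(r)\ge anr$ for all $r\in[R/n,r_0]$. By Lemma \ref{lem-lln}, $\lim_R\varliminf_n\P(G_{n,R})=1$ if $r_0$ is small enough.

Let $\theta=\theta_0+u/n\in\Theta$ with $|u|>R$, and let $r=(|u|/n)\wedge r_0$. Since $\Theta$ is bounded, $nr\ge c|u|$. Under $\P_\theta$ the intervals $I_+(r)$ and $I_-(r)$ have the same label, so their centering terms in Lemma \ref{lem-conc}, taken at $x=\theta_0$, cancel. For small $r_0$ and large $R$ and $n$ this gives
$$
\E Z_n(u)\mathbf 1_{G_{n,R}}\le\P_\theta\big(T(r)\ge anr\big)\le Ce^{-c|u|}.
$$
Integrate over $|u|>R$ and apply Markov's inequality.
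\end{proof}

\subsection{Completion of the proof}\label{sec-end}
By Lemma \ref{lem-poi} and continuous mapping, $Z_n^{\lambda_k}\Rightarrow Z^{\lambda_k}$ in $L^1(-R,R)$, jointly with the finite dimensional distributions. As $k\to\infty$, $Z^{\lambda_k}\to Z$ in probability, uniformly on compacts. Since $\mu_+\ne\mu_-$, the jumps of $\ln Z$ have a negative (possibly infinite) mean in both directions, so $Z\in\LL$ almost surely. Lemmas \ref{lem-fac} and \ref{lem-tail} and \cite[Theorem 3.2]{B99} now give $Z_n\Rightarrow Z$. As $\pi$ is bounded, continuous and positive at $\theta_0$,
\begin{equation}\label{bayes}
n(\widetilde\theta_n-\theta_0)=\frac{\int uZ_n(u)du}{\int Z_n(u)du}+o_\P(1)\Longrightarrow\tilde u .
\end{equation}

Let $N+u$ be the configuration $N$ translated by $u$ in the first variable. The measures $\mu_\pm$ are equivalent and have equal masses, so $Z(u)$ is the density of the law of $N+u$ with respect to that of $N$. In particular $\E Z(u)=1$, and $\P_{\theta_0+u/n}$ is contiguous to $\P$. The density $\rho(u|N)=Z(u)/\int Z$ satisfies $\rho(y|N+u)=\rho(y-u|N)$. Le Cam's third lemma \cite[Theorem 6.6]{vdV} therefore gives \eqref{reg} for constant $u_n=u$.

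If $u_n\to u$, the laws of the sample under $\P_{\theta_0+u_n/n}$ and $\P_{\theta_0+u/n}$ differ by at most $C|u_n-u|$, because the two paths coincide until one of them falls between the thresholds. This proves \eqref{reg} in general, and shows that the left side of \eqref{lam} equals $\E\tilde u^2$ for $T_n=\widetilde\theta_n$.

It remains to prove the lower bound. For any $\Psi\ge0$, the identity $\rho(u|N)=Z(u)\rho(0|N)$ yields
\begin{equation}\label{mt}
\E\Psi(N)=\int\E\Psi(N+u)\rho(-u|N)du=\E\int\Psi(N-u)\rho(u|N)du .
\end{equation}
With $\Psi=\tilde u^2$ this shows that $\E\tilde u^2$ is the expected variance of $\rho(\cdot|N)$. For an interval $I$ set
$$
r_M(I)=\inf_{a\in\Real}\int_I\big((a-u)^2\wedge M\big)Z(u)du\Big/\int_IZ(u)du .
$$
The supremum in \eqref{lam} is at least the average over $|u|\le R$, hence at least
$$
\frac1{2R}\,\E\inf_a\int_{-R}^R\big((a-u)^2\wedge M\big)Z_n(u)du .
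$$
By weak convergence and Fatou's lemma, the lower limit of this quantity is at least
$$
\frac1{2R}\int_{-R}^R\E Z(y)\,r_M([-R,R])\,dy=\frac1{2R}\int_{-R}^R\E\,r_M([-R-y,R-y])\,dy .
$$
By bounded convergence, the right side tends to $\E r_M(\Real)$ as $R\to\infty$. Finally, $r_M(\Real)$ increases to the variance of $\rho(\cdot|N)$ as $M\to\infty$. \qed

\section{The proof of Theorem \ref{thm2}}\label{sec-2}

Step 1 is a one-sided comparison, as in nonparametric jump detection \cite{DH00}. Restricting it to a grid is Le Cam's discretization device; see \cite{Bi82}. Step 2 uses the familiar fact that logistic regression estimates a density ratio. What must be shown is that these steps work without a rate in the ergodic theorem.

In the first two subsections we work under $\tP$ and put
$$
\mu_{n,s}=\frac1n\sum_{j=1}^n\kappa_{j,s}(\theta_0),\qquad\mu_n=\mu_{n,+}+\mu_{n,-}.
$$
By the ergodic theorem, $\mu_{n,s}F\to\mu_sF$ for each fixed $F\in L^1(\mu_s)$.

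Consider a deterministic family of $O(\ln n)$ functions $F$ which are $O(\ln n)$-local and bounded by $O(\ln n)$. Let $I\subset[\theta_0-4b,\theta_0+4b]$ be a deterministic interval on the side $s$ of $\theta_0$. Since $nb=n^{1/10}$, Lemma \ref{lem-conc} with $\eta=n^{-1/100}$ gives, uniformly over the family,
\begin{equation}\label{ulln}
\sum_{j=1}^nF(W_j)\one{X_j\in I}=n|I|\,\mu_{n,s}F+o_{\tP}(nb).
\end{equation}

\subsection{The preliminary estimator}

\begin{lem}\label{lem-pilot}
$\P(|\hat t-\theta_0|<b)\to1$.
\end{lem}

\begin{proof}
If $|t-\theta_0|\ge b$, the two intervals in \eqref{scan} have the same label. Apply Lemma \ref{lem-conc} with $x=t$, $r=b$ and $\eta=n^{-1/100}$. A union bound over $t$ and $l$ shows that \eqref{scan} is $o_{\tP}(nb)$, uniformly in such grid points $t$.

Now let $t$ be the grid point nearest to $\theta_0$, and fix $l$ with $\mu_+g_l\ne\mu_-g_l$. By \eqref{ulln}, the $l$-th sum in \eqref{scan} equals $n(b-|t-\theta_0|)(\mu_+g_l-\mu_-g_l)+o_{\tP}(nb)$. This is of exact order $nb$, because $|t-\theta_0|\le b/2$.
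\end{proof}

At most two grid points satisfy $|t-\theta_0|<b$. It is therefore enough to prove the theorem with $\hat t$ replaced by a deterministic sequence $t=t_n$ with this property. We split $J=[t-3b,t+3b)$ into four intervals:
\begin{align*}
A_-&=[t-3b,t-2b),&B_-&=[t-2b,\theta_0),\\
A_+&=[t+2b,t+3b),&B_+&=[\theta_0,t+2b).
\end{align*}
The function $\hat g$ is trained on $A_\pm$ and used on $B_\pm$, and $b<|B_\pm|<3b$.

\subsection{The learned likelihood ratio}

\begin{lem}\label{lem-learn}
{\rm(a)} For $s\in\{+,-\}$,
$$
\frac1{n|B_s|}\sum_{j:X_j\in B_s}|\hat g-\lambda_k|(W_j)\wedge1\approx0 .
$$
{\rm(b)} There is $a>0$ with the following property. For every $\eta>0$ there is a bounded local $g$ such that $\mu_+g\ge3a$ and, with probability tending to one,
$$
\frac1{n|B_+|}\sum_{j:X_j\in B_+}(g-\hat g)^+(W_j)\le\eta .
$$
The same holds with $\mu_-$, $B_-$ and $-\hat g$ in place of $\mu_+$, $B_+$ and $\hat g$.
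\end{lem}

\begin{proof}
The coordinates $w_i$, $i<0$, of $W_0$ generate $\F_{-1}$. Disintegrating the identity $\mu_+=\varphi\mu$ over them gives $\kappa_{0,+}(\theta_0)=\varphi\cdot(\kappa_{0,+}(\theta_0)+\kappa_{0,-}(\theta_0))$ almost surely. By stationarity we obtain the \emph{exact} relation
\begin{equation}\label{exact}
\mu_{n,+}=\varphi\,\mu_n .
\end{equation}
Define the nonnegative function
$$
\ell(g)=\varphi\ln\frac\varphi{\psi(g)}+(1-\varphi)\ln\frac{1-\varphi}{1-\psi(g)} .
$$
By \eqref{ulln} and \eqref{exact}, the criterion \eqref{erm} divided by $nb$ equals $\mu_n\ell(g)$, up to a term which does not depend on $g$ and a uniform error $o_{\tP}(1)$. Hence $\mu_n\ell(\hat g)\le\mu\ell(g_l)+o_{\tP}(1)$ for every fixed $l$.

Pointwise, $\ell$ is a convex $1$-Lipschitz function of $g$ which vanishes at $g=\lambda$, and $\ell(0)\le\ln2$. Truncating $\lambda$ and then approximating in $L^1(\mu)$, we get $\inf_l\mu\ell(g_l)=0$. Together with Pinsker's inequality this yields
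\begin{equation}\label{risk}
\mu_n\ell(\hat g)\to0\qquad\text{and}\qquad\mu_n|\psi(\hat g)-\varphi|\to0\qquad\text{in probability.}
\end{equation}

(a) On $\{|\lambda|\le M\}$ we have $|\hat g-\lambda|\wedge1\le C_M|\psi(\hat g)-\varphi|$. Also $\mu_n(|\lambda|>M)\to\mu(|\lambda|>M)$, which is small for large $M$. So $\mu_n(|\hat g-\lambda|\wedge1)\to0$ in probability, and
$$
\mu_n(|\hat g-\lambda_k|\wedge1)\le\mu(|\lambda-\lambda_k|\wedge1)+o_{\tP}(1).
$$
Now apply \eqref{ulln} to the family $|g_l-\lambda_k|\wedge1$, $l\le\ln n$.

(b) We have $\mu_+e^{-\lambda}=\varpi$ and $\mu_+\lambda>0$. Hence $\lambda\wedge M\in L^1(\mu_+)$, and $\mu_+(\lambda\wedge M)=:4a>0$ for some $M$. Write $\hat\psi=\psi(\hat g)$ and $\varphi_M=\psi(\lambda\wedge M)$. Where $\hat g<\lambda\wedge M$ we have $\hat\psi<\varphi_M\le\varphi$, and
$$
\lambda\wedge M-\hat g=\ln\frac{\varphi_M}{\hat\psi}+\ln\frac{1-\hat\psi}{1-\varphi_M}\le\ln\frac\varphi{\hat\psi}+(1+e^M)(\varphi-\hat\psi).
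$$
Since $\varphi\ln(\varphi/\hat\psi)\le\ell(\hat g)+\varphi-\hat\psi$, it follows that
$$
\varphi\,(\lambda\wedge M-\hat g)^+\le\ell(\hat g)+(2+e^M)|\varphi-\hat\psi| .
$$
By \eqref{exact} and \eqref{risk}, $\mu_{n,+}(\lambda\wedge M-\hat g)^+\to0$ in probability. Choose $g$ from the list with $\mu_+|g-\lambda\wedge M|<a\wedge(\eta/2)$, and apply \eqref{ulln} to the family $(g-g_l)^+$, $l\le\ln n$. The negative side is symmetric.
\end{proof}

\subsection{Completion of the proof}
Lemma \ref{lem-learn} concerns averages over about $nb$ sites, whereas the limit is determined by the few sites nearest to $\theta_0$. We pass from the former to the latter in the randomized model with $J=[t-3b,t+3b)$.

Since $n|J|^{3/2}\to0$, Lemma \ref{lem-mask} allows us to replace $\P$ by $\bP_{\theta_0}$. Since $(n|J|^2+|J|)\ln n\to0$, \eqref{iso} allows us to use the masked windows in Steps 2 and 3. Let $\mathcal G$ be generated by $X^\circ$ and by the knowledge of which of the intervals $A_\pm,B_\pm$ contains each $X_j$, $j\in S$. Then $\hat g$ and all the $W_j^\circ$ are $\mathcal G$-measurable. Given $\mathcal G$, the points $X_j$, $j\in S$, are independent and uniform in their intervals.

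\emph{Bounded $u$.} For large $n$, the conditional mean of $\sum_{|v_j|\le R}|\hat g-\lambda_k|(W_j^\circ)\wedge1$ given $\mathcal G$ is
$$
\sum_s\frac R{n|B_s|}\sum_{j:X_j\in B_s}|\hat g-\lambda_k|(W_j^\circ)\wedge1,
$$
which is $\approx0$ by Lemma \ref{lem-learn}(a). Since $\widehat Z_n=Z_n^{\hat g}$ on its support, this gives $\sup_{|u|\le R}|\ln\widehat Z_n(u)-\ln Z_n^{\lambda_k}(u)|\approx0$. By Lemma \ref{lem-fac} and the bound $\E\int_{-R}^RZ_n\le2R$,
\begin{equation}\label{loc}
\int_{-R}^R|\widehat Z_n(u)-Z_n(u)|du\to0\qquad\text{in probability.}
\end{equation}

\emph{Large $u$.} Fix $\eta>0$, and take $a$ and $g$ from Lemma \ref{lem-learn}(b). Put $U=n|B_+|$ and
$$
Y(u)=\frac1u\sum_{0\le v_j\le u}(g-\hat g)^+(W_j^\circ),\qquad0<u\le U .
$$
If $v$ is uniform on $(0,U)$, then $u^{-1}\one{v\le u}$ is a reverse martingale on $(0,U]$. So, given $\mathcal G$, the process $Y$ is a nonnegative reverse martingale. Its value $Y(U)$ is $\mathcal G$-measurable and is at most $\eta$ with probability tending to one. By Doob's inequality, $\sup_uY(u)\le a$ with probability at least $1-\eta/a-o(1)$.

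By Lemma \ref{lem-lln}, for large $R$ we also have $\sum_{0\le v_j<u}g(W_j)\ge2au$ for all $u\in[R,U]$, with probability at least $1-\eta-o(1)$. On the intersection of these two events,
$$
\widehat Z_n(u)\le e^{-au},\qquad u\ge R .
$$
The negative half-line is treated in the same way. As $\eta$ is arbitrary, $\widehat Z_n$ satisfies the conclusion of Lemma \ref{lem-tail}. Together with \eqref{loc} this proves $\|\widehat Z_n-Z_n\|_\LL\to0$.

Now \eqref{bayes} gives $n(\widehat\theta_n-\widetilde\theta_n)\to0$. By contiguity the same holds under $\P_{\theta_0+u_n/n}$. Hence $\widehat\theta_n$ satisfies \eqref{reg} and attains the bound \eqref{lam}.

Finally, the confidence interval covers $\theta_0$ exactly when $\int_{-\infty}^0\widehat Z_n/\int\widehat Z_n$ lies in $[\alpha/2,1-\alpha/2]$. This ratio converges weakly to $\zeta(N)=\int_{-\infty}^0\rho(y|N)dy$. Since $\zeta(N-u)=\int_{-\infty}^u\rho(y|N)dy$, the identity \eqref{mt} gives $\E f(\zeta)=\int_0^1f(x)dx$ for all $f\ge0$. Thus $\zeta$ is uniformly distributed, and the coverage tends to $1-\alpha$. \qed

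\appendix
\section{Ergodic lemmas}\label{app}

The two lemmas below prove Proposition \ref{prop}. They use only \eqref{shift} and Lemma \ref{lem-slice} from the main text. The derivation of uniqueness from quasi-invariance of the noise is in the spirit of Hairer \cite{H09}.

\begin{lem}
Under \eqref{N} and \eqref{S}, a stationary solution exists. Its law $\tP$ is unique and ergodic, and the laws of $(X_j)_{j\ge1}$ under $\P$ and $\tP$ are equivalent.
\end{lem}

\begin{proof}
\emph{Existence.} Let $\nu_n$ be the average over $1\le k\le n$ of the $\P$-laws of $(X_{k+i},\eps_{k+i})_{i\in\Z}$. By \eqref{S} these measures are tight. Any limit point $\nu$ is shift invariant and has the correct noise marginal. By Lemma \ref{lem-slice}, $X_0$ has a bounded density under $\nu$. The right side of \eqref{tar} is therefore $\nu$-a.e.\ continuous, and the recursion passes to the limit.

Let $F$ be a bounded continuous function of $(X_i,\eps_i)_{i\le0}$, and let $G$ be a bounded continuous function of $(\eps_i)_{i\ge1}$. Then $\nu_n(FG)=\nu_n(F\cdot\Q_\omega G)$. The function $\omega\mapsto\Q_\omega G$ can be approximated by bounded continuous functions in $L^1$ of the noise law, which is the same under all $\nu_n$ and $\nu$. So the identity holds for $\nu$ as well, and $\nu$ is a stationary solution.

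\emph{Equivalence.} Let $\mathsf P_{x,\omega}$ be the law of $(X_j)_{j\ge1}$ when the initial state is $x$ and the noise has the law $\Q_\omega$. A path started from $x'$ is also a path started from $x$, after a predictable shift of each of the first $p$ noise values. By \eqref{shift}, for almost all $\omega$ the measures $\mathsf P_{x,\omega}$, $x\in\Real^p$, are mutually equivalent. Under $\P$ and under any stationary solution, the law of $(X_j)_{j\ge1}$ is a mixture of these measures with the same distribution of $\omega$. The two laws are therefore equivalent.

\emph{Ergodicity and uniqueness.} Let $A$ be a shift invariant event for $(X_j)_{j\ge1}$. Under a stationary solution, $A$ agrees almost surely with an event determined by $(X_j)_{j\le0}$. Hence $\mathbf 1_A=\mathsf P_{\bX_0,\omega}(A)$ almost surely. Equivalent measures have the same null sets, so $\mathbf 1_A=\mathsf P_{0,\omega}(A)$ almost surely. Thus $\mathbf 1_A$ is an invariant function of the noise, and it is constant. Any two stationary solutions are then ergodic and equivalent on $(X_j)_{j\ge1}$, so they coincide.
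\end{proof}

\begin{lem}\label{lem-mu}
The limits \eqref{mu} exist in total variation, have equal masses and are equivalent. Under \eqref{D} they are distinct.
\end{lem}

\begin{proof}
By Lemma \ref{lem-slice} the limits exist and equal $\tE\kappa_{0,s}(\theta_0)$. For either $s$, the mass of $\kappa_{0,s}(\theta_0)$ is the conditional density of $X_0$ at $\theta_0$. Moreover, for both labels,
\begin{equation}\label{strip}
\mu_s^r:=r^{-1}\,\tP\big(X_0\in I_+(r),\ W_0^s\in\cdot\,\big)\to\mu_s\qquad\text{in total variation as }r\downarrow0 .
\end{equation}

The windows $W_0^+$ and $W_0^-$ agree in the coordinates $i<d$. The path with the label $-$ at the site $0$ is obtained from the recursion with the label $+$ by subtracting $(h_+-h_-)(\bX_{d-1})$ from $\eps_d$. Let $E_M$ be the set of windows with $|w_i|\le M$ for $d-p\le i<d$, $i\ne0$. The event $\{X_0\in I_+(r),W_0\in E_M\}$ is $\F_{d-1}$-measurable, and on it this shift is bounded uniformly in $r\le1$. By \eqref{N}, the restrictions of $\mu_+^r$ and $\mu_-^r$ to $E_M$, which have equal masses, have relative entropies in both directions bounded uniformly in $r$. By lower semicontinuity the same is true of $\mu_+$ and $\mu_-$. Letting $M\to\infty$ proves their equivalence.

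Put $\mathbf w=(w_{d-1},\dots,w_{d-p})$ with $w_0:=\theta_0$. Whatever the label $s$ of the site $0$, we have $X_d-h_s(\bX_{d-1})=\eps_d$. By \eqref{strip} and continuity of $h_s$, the law of $\big((w_i)_{i<d},\,w_d-h_s(\mathbf w)\big)$ under $\mu_s$ does not depend on $s$.

Suppose $\mu_+=\mu_-$. Then the conditional law of $w_d$ given the earlier coordinates is invariant under translation by $h_+(\mathbf w)-h_-(\mathbf w)$. Hence $h_+(\mathbf w)=h_-(\mathbf w)$ holds $\mu_+$-a.e. But the law of $\mathbf w$ under $\mu_+$ has mass $\varpi>0$, and it is absolutely continuous on the hyperplane $\{x_d=\theta_0\}$, being a limit in total variation of such laws. This contradicts \eqref{D}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi82} P.~J. Bickel. On adaptive estimation. \emph{Ann. Statist.}, 10:647--671, 1982.

\bibitem{B99} P.~Billingsley. \emph{Convergence of Probability Measures}. Wiley, second edition, 1999.

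\bibitem{BHR26} J.~Brutsche, S.~Hahn, and A.~Rohde. Self-organized regime switching in null-recurrent dynamics. arXiv:2604.25368, 2026.

\bibitem{Ch93} K.~S. Chan. Consistency and limiting distribution of the least squares estimator of a threshold autoregressive model. \emph{Ann. Statist.}, 21:520--533, 1993.

\bibitem{ChK12} N.~H. Chan and Yu.~A. Kutoyants. On parameter estimation of threshold autoregressive models. \emph{Stat. Inference Stoch. Process.}, 15:81--104, 2012.

\bibitem{CS26} C.~Chen and T.~Stengos. Threshold regression with a nearly integrated threshold variable. arXiv:2610.39871, 2026.

\bibitem{CKl12} P.~Chigansky and F.~C. Klebaner. Compound Poisson approximation for triangular arrays with application to threshold estimation. \emph{Electron. Commun. Probab.}, 17(29):1--10, 2012.

\bibitem{CK12} P.~Chigansky and Yu.~A. Kutoyants. On nonlinear TAR processes and threshold estimation. arXiv:1110.0932, 2011.

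\bibitem{CK13} P.~Chigansky and Yu.~A. Kutoyants. Estimation in threshold autoregressive models with correlated innovations. \emph{Ann. Inst. Statist. Math.}, 65:959--992, 2013. arXiv:1108.1536.

\bibitem{DH00} M.~A. Delgado and J.~Hidalgo. Nonparametric inference on structural breaks. \emph{J. Econometrics}, 96:113--144, 2000.

\bibitem{DR78} R.~Durrett and S.~I. Resnick. Functional limit theorems for dependent variables. \emph{Ann. Probab.}, 6:829--846, 1978.

\bibitem{F75} D.~A. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.}, 3:100--118, 1975.

\bibitem{H09} M.~Hairer. Ergodic properties of a class of non-Markovian processes. In \emph{Trends in Stochastic Analysis}. Cambridge University Press, 2009. arXiv:0708.3338.

\bibitem{LLL11} D.~Li, W.~K. Li, and S.~Ling. On the least squares estimation of threshold autoregressive and moving-average models. \emph{Stat. Interface}, 4:183--196, 2011.

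\bibitem{LLL13} D.~Li, S.~Ling, and W.~K. Li. Asymptotic theory on the least squares estimation of threshold moving-average models. \emph{Econometric Theory}, 29:482--516, 2013.

\bibitem{Q98} L.~Qian. On maximum likelihood estimators for a threshold autoregression. \emph{J. Statist. Plann. Inference}, 75:21--46, 1998.

\bibitem{R90} Y.~Ritov. Asymptotic efficient estimation of the change point with unknown distributions. \emph{Ann. Statist.}, 18:1829--1839, 1990.

\bibitem{Tong11} H.~Tong. Threshold models in time series analysis---30 years on. \emph{Stat. Interface}, 4:107--118, 2011.

\bibitem{vdV} A.~W. van der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press, 1998.

\bibitem{Yu12} P.~Yu. Likelihood estimation and inference in threshold regression. \emph{J. Econometrics}, 167:274--294, 2012.

\bibitem{Yu15} P.~Yu. Adaptive estimation of the threshold point in threshold regression. \emph{J. Econometrics}, 189:83--100, 2015.

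\end{thebibliography}

\end{document}
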